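\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\CP{{\mathbb C}P^2}
\def\CPb{\overline{{\mathbb C}P}{}^2}
\def\SW{\mathrm{SW}}
\def\sw{\mathrm{sw}}

\title{The number of smooth structures of fixed complexity on a single $4$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Outside dimension four a compact topological manifold has only finitely many smooth structures. In dimension four it can have infinitely many \cite{FS}, so they have to be counted with respect to some measure of size. Martelli \cite{Mar} proposed one. The weight of a Kirby diagram is its total number of disks, strands and crossings, and the \emph{complexity} of a closed oriented smooth $4$-manifold is the least weight of a diagram for it. Martelli showed that the number of manifolds of complexity at most $n$ is finite and at least $n^{cn}$, and he asked for the growth type of the simply-connected ones. His $n^{cn}$ manifolds are told apart by their fundamental groups, so the bound says nothing about smooth structures. Auckly \cite{Au} showed that $K3$ has at least $n^{c\sqrt[3]{n}}$ smooth structures of complexity at most $n$. He suggested that the simply-connected count might grow like $n^{cn}$, raised the possibility that new invariants would be needed, and asked what happens for symplectic manifolds.

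This paper shows that, for every fundamental group, the smooth structures on one topological manifold already account for the whole growth rate. The main result, Theorem \ref{main}, turns a $2$-complex of bounded degree with $n$ vertices and fundamental group $G$ into a symplectic $4$-manifold of complexity $O(n)$. The homeomorphism type of this manifold depends only on $G$ and $n$, while its Seiberg-Witten invariant recovers the complex. There are three consequences.
\begin{enumerate}
\item For large $n$, a single connected sum of copies of $S^1\times S^3$, $\CP$ and $\CPb$ has at least $n^{cn}$ smooth structures of complexity at most $n$, all symplectic (Theorem \ref{factorial}). This is the rate that Auckly suggested, inside one homeomorphism type with free fundamental group.
\item For every $G$, three counts agree up to an exponential factor and a linear change of $n$: all smooth $4$-manifolds with group $G$; the symplectic ones in a single homeomorphism type; and the bounded-degree $2$-complexes with group $G$ (Theorem \ref{same}). In particular no new invariant is needed to detect the growth rate.
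\item An exponential upper bound for simply-connected smooth $4$-manifolds would give one for the triangulations of all simply-connected manifolds, in every dimension (Theorem \ref{sc}). Whether a manifold has only exponentially many triangulations is a question of Gromov \cite{Gr}.
\end{enumerate}
We do not determine the simply-connected growth rate. We show that finding it is equivalent to a purely combinatorial problem.

One convention matters for upper bounds. Martelli's weight ignores the framings. We call the least weight of a diagram in which every $2$-handle has the blackboard framing the \emph{blackboard complexity}. It is at least the complexity. All our lower bounds hold for both, and also for the number of simplices in a triangulation. The upper bounds, and hence the equivalence in (2), are proved for blackboard complexity and for triangulations. Smooth structures are always counted up to diffeomorphism.

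Our manifolds are a version of those that Gompf used to realize all finitely presented groups \cite{Go}, combined with the knot surgery of Fintushel and Stern \cite{FS}. Baldridge and Kirk \cite{BK} studied how small such manifolds can be, and Park \cite{Pa} found infinite families of smooth structures with any given group. Trading a fiber sum for surgeries on circles goes back to Mandelbaum \cite{Man}, and the five-dimensional argument below is an explicit case of stable classification \cite{Kr}. Adiprasito, Lackenby, Souto and Yashfe \cite{ALSY}, following Gromov and Nabutovsky, made a similar translation between counting triangulated homology spheres and counting graphs. What is new here is that a whole complex can be stored in the smooth structure, at linear cost, without affecting the homeomorphism type.

We build the manifolds in section \ref{man}, identify them topologically in section \ref{top} and distinguish them in section \ref{inv}. Section \ref{diag} bounds the size of their Kirby diagrams, and the counting is done in section \ref{cx}.

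\section{The manifolds}\label{man}

A \emph{$D$-complex} is a finite connected simplicial complex of dimension one or two in which each vertex lies on at most $D$ edges. Fix $D$. Until section \ref{cx}, the word ``bounded'' and the notation $O(\cdot)$ refer to constants that depend only on $D$. Let $K$ be a $D$-complex with at most $n$ vertices and with fundamental group $G$.

We first record $K$ in a colored graph. Let $K'$ be the barycentric subdivision of $K$, let $\Delta$ be a triangle, and let $\Gamma$ be the $1$-skeleton of the product cell complex $K'\times\Delta$. Call the $2$-cells of $K'\times\Delta$ \emph{faces}. Each face is bounded by an embedded cycle of length three or four, and killing these cycles in $\pi_1(\Gamma)$ gives $G$. The graph $\Gamma$ is simple, has bounded degree, and has $O(n)$ edges and faces. It is also $3$-connected. Indeed, deleting two vertices leaves one of the three copies of the $1$-skeleton of $K'$ intact, and every other remaining vertex is adjacent to that copy.

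If $v$ is the barycenter of a simplex $\sigma$, give the three edges $e$ of $\{v\}\times\Delta$ the color $k(e)=1+\dim\sigma$. Give all other edges the color $k(e)=4$. Contracting the edges of color at most $3$ yields the incidence relation among the simplices of $K$, together with their dimensions. Thus the colored graph determines $K$.

Thicken $\Gamma$ to an oriented $3$-dimensional handlebody $N_\Gamma$, and let $B$ be its boundary, a surface of genus $g=b_1(\Gamma)\ge2$. Each edge $e$ has a belt circle $\beta_e\subset B$. These circles cut $B$ into planar surfaces $B_v$, one for each vertex $v$. For each face $\phi$ choose a simple closed curve $\gamma_\phi\subset B$ that follows the boundary of $\phi$, crossing each $B_v$ on the way in one arc. The curves $\beta_e$ and $\gamma_\phi$ are all nonseparating.

Let $c$ and $d$ be circles and put $Z=c\times d\times B$. Fix $\theta_0\in d$. Assign to each face a point $\theta_\phi\in d\setminus\{\theta_0\}$, so that faces with a common vertex get different points. A greedy choice uses a bounded number of points. Let $m_0=O(n)$ be the total number of edges and faces, and let $m>m_0$. Choose a vertex $v_0$, and choose $m-m_0$ points $z\in B_{v_0}$ that lie on none of the curves. We now have $m$ disjoint tori in $Z$, of three kinds:
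\[
c\times\{\theta_0\}\times\beta_e,\qquad
c\times\{\theta_\phi\}\times\gamma_\phi,\qquad
c\times d\times\{z\}.
\]
Call them $T_1,\dots,T_m$, and write $T_e$ for the torus of the edge $e$. Each represents a primitive class in $H_2(Z)$. Frame them by moving the curve or the point within $B$. Let $U$ be the complement of their open tubular neighborhoods.

For $k\ge0$ let $J_k$ be the connected sum of $k$ trefoils. Perform knot surgery with $J_k$ on one fiber of the elliptic surface $E(2)$, remove a neighborhood of another fiber, and call the result $V_k$. Explicitly, start with the product of $T^2$ and a four-holed sphere. Attach two copies of the fiber complement $E(1)^\circ\subset E(1)$ and one copy of $S^1\times(S^3\setminus\nu J_k)$, with $S^1\times\text{meridian}$ glued to a fiber. Since $E(1)^\circ$ is simply connected and a knot group is normally generated by a meridian, $V_k$ is simply connected. It has boundary $T^3$, Euler characteristic $24$ and signature $-16$.

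\begin{defn}
Fill each boundary component of $U$ with a cap, matching a fiber of the cap with the framing push-off of the torus. Use the cap $V_{k(e)}$ for $T_e$ and the cap $V_0$ for every other torus. The manifold $X_K$ is the connected sum of the result with $\CPb$.
\end{defn}

This manifold depends on $m$ and on our choices. Any choices will do.

The manifold $X_K$ is symplectic, by the argument of \cite{Go}. For a product form $\omega$ on $Z$, the tori of the third kind are symplectic and the others are Lagrangian. Choose a closed $2$-form $\eta$ with nonzero integral over each Lagrangian $T_i$. After adding exact forms we may assume that $\eta$ restricts to an area form on each of them. For small $\epsilon>0$ all the $T_i$ are then symplectic for $\omega+\epsilon\eta$, and we orient them accordingly. The knots $J_k$ are fibered, so the knot surgeries on $E(2)$ are symplectic and have symplectic fibers \cite{FS}. Thus $X_K$ is a blow-up of a symplectic sum.

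\section{The homeomorphism type}\label{top}

Let $P$ be any presentation of $G$, with $p$ generators and $q$ relators, and put $\chi(P)=1-p+q$. Fix an oriented $5$-dimensional handlebody that realizes $P$, and let $N(P)$ be its boundary. For example, $N(P)=\#p(S^1\times S^3)$ when $q=0$. Define
\[
M(P,m)=N(P)\,\#\,(4m-\chi(P))\,\CP\,\#\,(20m+1-\chi(P))\,\CPb .
\]
We will show that $X_K$ is homeomorphic to $M(P,m)$ when $m>m_0+q$. Freedman's theory is used only on the simply-connected caps, so no hypothesis on $G$ is needed.

We use the following theorem of Boyer \cite[Theorem 0.7 and Proposition 0.8]{Bo}. Let $V$ and $V'$ be compact, oriented, simply-connected $4$-manifolds with the same connected boundary, the same Kirby-Siebenmann invariant, and odd intersection forms. Suppose that some isometry $H_2(V)\to H_2(V')$ is compatible with the identity of the boundary in the exact sequences
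\[
0\to H_2(\partial V)\to H_2(V)\to H_2(V,\partial V)\to H_1(\partial V)\to0 .
\]
Then the identity of the boundary extends to a homeomorphism $V\to V'$.

When the boundary is $T^3$, the intersection form is the sum of its radical $H_2(T^3)$ and a unimodular form, and the sequence is self-dual. So any isometry of the unimodular parts, extended by the identity of the radical, is compatible.

Let $V^*$ be the result of surgery on two disjoint circles in $T^2\times D^2$ that generate its fundamental group. It is simply connected with Euler characteristic $4$, so $H_2(V^*)=H_2(T^3)$. The unimodular part of $V_k\#\CPb$ is odd and indefinite, of rank $21$ and signature $-17$. Boyer's theorem therefore gives a homeomorphism
\[
V_k\,\#\,\CPb\;\cong\;V^*\,\#\,2\,\CP\,\#\,19\,\CPb
\]
that is the identity on the boundary. Apply this to the $m$ caps in turn, each time borrowing one $\CPb$ summand. It follows that $X_K$ is homeomorphic to
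\begin{equation}\label{first}
X'\,\#\,2m\,\CP\,\#\,(18m+1)\,\CPb ,
\end{equation}
where $X'$ is obtained from $Z$ by surgery on two generating circles of each $T_i$.

The rest of the argument is smooth. Put $S=\CP\#\CPb$, and call $S$ and $S^2\times S^2$ \emph{sphere bundles}. Recall that homotopic links in a $4$-manifold are isotopic, that surgery on a null-homotopic circle adds a sphere bundle as a summand, and that $(S^2\times S^2)\#\CPb\cong S\#\CPb$; see \cite[Section 5.2]{GS}. Recall also that a $5$-dimensional handlebody with no handles of index above two has the same fundamental group as its boundary.

The manifold $X'$ bounds the $5$-manifold $W$ obtained by attaching $2m$ handles of index two to $c\times d\times N_\Gamma$. These handles kill $c$, $d$, the $\beta_e$ and the $\gamma_\phi$. The $\beta_e$ normally generate the kernel of $\pi_1(B)\to\pi_1(N_\Gamma)$, so the inclusion induces an isomorphism $\pi_1(X')\cong\pi_1(W)\cong G$.

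The product handle decomposition of $c\times d\times N_\Gamma$ has $g+2$ handles of index one, $g$ of index three, and none of higher index. Order the handles of $W$ by index, and let $W_2$ be the union of those of index at most two. Then $\partial W_2$ is obtained from $X'$ by surgery on the belt circles of the $3$-handles. These circles bound disks in $W$, so they are null-homotopic in $X'$. Hence $\partial W_2$ is the sum of $X'$ and $g$ sphere bundles.

Let $x_1,\dots,x_{g+2}$ be the generators of $\pi_1(W_2)$ given by the $1$-handles, and let $y_1,\dots,y_p$ be the generators of $P$. Choose words with $y_j=w_j(x)$ and $x_i=u_i(y)$ in $G$. Add to $W_2$ cancelling pairs, each made of a $1$-handle $y_j$ and a $2$-handle along $y_j^{-1}w_j(x)$. Then attach $2$-handles along the $q$ relators of $P$ and the $g+2$ words $x_i^{-1}u_i(y)$. Call the result $W'$. These last circles are null-homotopic, so $\partial W'$ is the sum of $X'$ and $2g+2+q$ sphere bundles.

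Now build $W'$ in a different order, attaching the last $q+g+2$ handles of index two before the other $2$-handles. The $x_i$ cancel, leaving a handlebody that realizes $P$. The remaining $2$-handles are attached along null-homotopic circles. So $\partial W'$ is also the sum of a manifold $N'$ and at least one sphere bundle, where $N'$ differs from $N(P)$ at most in the framings of the $2$-handles. We have $N'\#S\cong N(P)\#S$, because a framing is changed by sliding over the $2$-handle of the twisted $D^3$-bundle bounded by $S$. Therefore, for some $j$,
\[
X'\,\#\,(2g+2+q)\,S\,\#\,\CPb\;\cong\;N(P)\,\#\,j\,S\,\#\,\CPb .
\]

If $m>m_0+q$ then $2m\ge2g+2+q$, so \eqref{first} has enough summands for this to apply. Thus $X_K$ is homeomorphic to the sum of $N(P)$ with copies of $\CP$ and $\CPb$. Their numbers are fixed by $\chi(X_K)=24m+1$ and $\sigma(X_K)=-16m-1$, since $N(P)$ has Euler characteristic $2\chi(P)$ and signature zero. This proves the following.

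\begin{thm}\label{homeo}
If $m>m_0+q$, then $X_K$ is homeomorphic to $M(P,m)$.
\end{thm}

\section{The invariants}\label{inv}

For a closed oriented $4$-manifold $X$ with $b^+>1$, regard the Seiberg-Witten invariant $\SW_X$ as an element of the group ring of $H_2(X)/\text{torsion}$. Each spin$^c$ structure contributes at the Poincar\'e dual of its first Chern class. We write $t_T$ for the group element of a class $T$, and we ignore overall signs.

Taubes \cite{Ta} defines a similar invariant $\sw$ for a compact $4$-manifold bounded by $3$-tori, given a real cohomology class that is nonzero on each of them. It takes values in a completion of the group ring. We need the following facts from \cite{Ta,MT}; see also \cite{FS} and \cite[Section 3]{Ni}.
\begin{enumerate}
\item[(a)] If a manifold is cut along a separating $3$-torus on which the class is nonzero, then its invariant is the product of the images of the invariants of the two pieces.
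\item[(b)] If $Y$ is a compact oriented $3$-manifold with toral boundary and $b_1(Y)>1$, then $\sw(S^1\times Y)$ is a Laurent polynomial that does not depend on the class. It is the Alexander polynomial of $Y$ in squared variables.
\item[(c)] Let $t$ be the element given by the fiber torus. For a compact oriented surface $F$ that is a disk or has negative Euler characteristic, and for a knot $J$,
\begin{gather*}
\sw(T^2\times F)=(t-t^{-1})^{-\chi(F)},\qquad \sw(E(1)^\circ)=1,\\
\sw(S^1\times(S^3\setminus\nu J))=\frac{\Delta_J(t^2)}{t-t^{-1}} .
\end{gather*}
\end{enumerate}
In our applications the symplectic class is nonzero on every $3$-torus involved.

Put $\Phi(t)=t^2-1+t^{-2}$. This is the Alexander polynomial of the trefoil evaluated at $t^2$, and up to a unit it is the twelfth cyclotomic polynomial. By (a) and (c), $\sw(V_k)=(t-t^{-1})\Phi(t)^k$.

Let $H=H_2(X_K)/\text{torsion}$ and $A=H_2(U)/\text{torsion}$. The caps are simply connected, so $H_3(X_K,U)=0$ and $H_2(X_K,U)$ is free. Hence $A$ is a direct summand of $H$. Let $\pi:A\to H_2(Z)$ be induced by inclusion. From now on $T_i$ denotes the class in $A$ of the push-off of the $i$th torus. It is primitive because $\pi T_i$ is.

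Since $U$ is the product of $c$ with a link complement in $d\times B$, fact (b) shows that $\sw(U)\in\Z[A]$. Set
\[
\Psi=\sw(U)\prod_{i=1}^m(t_{T_i}-t_{T_i}^{-1})\in\Z[A].
\]
Let $E$ be the exceptional class. Fact (a) and the blow-up formula for manifolds of simple type \cite[Section 2.4]{GS} give
\begin{equation}\label{swx}
\SW_{X_K}=(t_E+t_E^{-1})\,\Psi\,\prod_e\Phi(t_{T_e})^{k(e)} .
\end{equation}
We do not compute $\Psi$, which depends on how the tori link one another. It is enough to know its image under $\pi$. Filling $U$ with copies of $T^2\times D^2$ gives back $Z$. So, with $f$ the class of $c\times d$, facts (a) and (c) give
\begin{equation}\label{spec}
\pi(\Psi)=(t_f-t_f^{-1})^{2g-2}\prod_{i=1}^m(t_{\pi T_i}-t_{\pi T_i}^{-1})^2 .
\end{equation}
This is nonzero, and each of its irreducible factors has the form $t_R\pm1$ with $R$ primitive.

We next find the linear relations among the classes $T_e$. Orient the edges of $\Gamma$, and orient the circles $\beta_e$ accordingly. Changing signs if necessary, we may assume that $\pi T_e=c\times\beta_e$. If $\sum a_eT_e=0$ then $\sum a_e\beta_e=0$ in $H_1(B;\Q)$. Intersecting with loops shows that the cochain $(a_e)$ vanishes on every cycle of $\Gamma$, so it is a coboundary.

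Conversely, let $v\ne v_0$. The $3$-manifold $c\times\{\theta_0\}\times B_v$ misses all the tori of the second and third kinds. So the coboundary of $v$ is a relation among the $T_e$ in $A$. These coboundaries span all coboundaries. Thus a set of classes $T_e$ is minimally dependent exactly when the corresponding edges form a minimal edge cut of $\Gamma$. In particular, as $\Gamma$ is $3$-connected, no two of the $T_e$ agree up to sign.

Now we pick out the $T_e$ intrinsically. The ring $\Z[H]$ has unique factorization. For primitive $T$ the elements $t_T\pm1$, $t_T^2+1$ and $\Phi(t_T)$ are irreducible. Two of them are associates only if they have the same form and their classes agree up to sign. Call a primitive class $T\in H$ \emph{visible} if both $t_T-1$ and $\Phi(t_T)$ divide $\SW_{X_K}$. By \eqref{swx} every $\pm T_e$ is visible.

Suppose that $T$ is visible. Then $t_T-1$ divides $\Psi$. The Newton polytope of a divisor of $\Psi$ is parallel to $A$, so $T\in A$. Divisibility in $\Z[A]$ agrees with divisibility in $\Z[H]$, because $A$ is a direct summand. Hence $t_{\pi T}-1$ divides $\pi(\Psi)\ne0$, and so $\pi T\neq0$. Write $\pi T=jR$ with $R$ primitive and $j\ge1$. The roots of $\Phi(t^j)$ are different from $\pm1$, so $\Phi(t_{\pi T})$ does not divide \eqref{spec}. Therefore $\Phi(t_T)$ does not divide $\Psi$. By \eqref{swx}, $T=\pm T_e$ for some edge $e$, and the multiplicity of $\Phi(t_T)$ in $\SW_{X_K}$ is exactly $k(e)$.

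Let $K_1$ and $K_2$ be two complexes, with graphs $\Gamma_1$ and $\Gamma_2$. A diffeomorphism $X_{K_1}\to X_{K_2}$ preserves orientation, since the signatures are negative. So it preserves the visible classes, their multiplicities and their linear relations. This gives a bijection between the edges of $\Gamma_1$ and $\Gamma_2$ that preserves colors and minimal cuts. It then also preserves cycles, because the cut and cycle matroids are dual. By Whitney's theorem \cite{Wh}, a cycle-preserving bijection between the edges of two simple $3$-connected graphs is induced by a graph isomorphism. Since the colored graph determines the complex, we obtain the following.

\begin{thm}\label{distinct}
If $X_{K_1}$ and $X_{K_2}$ are diffeomorphic, then $K_1$ and $K_2$ are isomorphic.
\end{thm}

\section{Kirby diagrams}\label{diag}

We first triangulate $X_K$, using the equivalence of the smooth and PL categories in dimension four. For each possible vertex degree of $\Gamma$, fix a triangulated planar surface with that many boundary circles. Let each boundary circle have three edges and a base point, and join each pair of base points by a simplicial arc through the interior. Assemble $B$ from these pieces, matching base points, and use the arcs to form the curves $\gamma_\phi$. Arrange that some triangle of $B_{v_0}$ misses all the curves, and subdivide it by nested triangles to make room for the points $z$. Then $B$ has $O(m)$ triangles and bounded vertex degrees, and all our curves are simplicial and of bounded length.

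Triangulate $c$ and $d$ with a bounded number of edges, so that $\theta_0$ and the $\theta_\phi$ are vertices. A product triangulation of $Z$ has $O(m)$ simplices and bounded vertex degrees, and the tori are disjoint subcomplexes of bounded size. Remove their regular neighborhoods in the second barycentric subdivision. Each framed neighborhood is determined by a bounded part of the product, so only a bounded number of combinatorial types occur. For each type, and each of the caps $V_0,\dots,V_4$, fix once and for all a triangulation of the cap that extends the given one on its boundary. The blow-up costs a bounded number of further simplices. Hence $X_K$ has a triangulation with $O(m)$ simplices.

A triangulation of a closed oriented $4$-manifold with $\ell$ top simplices gives a diagram of weight $O(\ell)$, as follows. In the dual handle decomposition, the boundary of each $0$-handle contains five balls joined by ten arcs. Fix one planar projection of this picture. Each $1$-handle identifies two balls by one of finitely many maps. After a bounded braid is inserted beside one of the balls, this map becomes the symmetric identification used in Kirby diagrams.

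Now cancel all but one of the $0$-handles against the $1$-handles of a spanning tree. Each cancellation places one diagram inside a disk of another and creates no crossings. The result has $O(\ell)$ disks, strands and crossings. The framing of a $2$-handle differs from the blackboard framing by a bounded amount for each $0$-handle that it crosses, so $O(\ell)$ curls make every framing the blackboard one. The $3$- and $4$-handles need not be drawn \cite{LP}.

Let $k^D_G(n)$ be the number of isomorphism classes of $D$-complexes with at most $n$ vertices and with fundamental group isomorphic to $G$. Together with Theorems \ref{homeo} and \ref{distinct}, these estimates prove the main result.

\begin{thm}\label{main}
For every $D$ there is a constant $C$ with the following property. Let $P$ be a presentation of a group $G$ with $q$ relators, and let $m\ge Cn+q$. Then the topological manifold $M(P,m)$ has at least $k_G^D(n)$ distinct smooth structures, each of which is symplectic, has a triangulation with at most $Cm$ simplices, and has blackboard complexity at most $Cm$.
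\end{thm}

\section{The complexity}\label{cx}

Start with the free group $F_r$. Take a path with vertices $1,\dots,2r+1$ and a permutation $\tau$ of $\{1,\dots,r\}$. Join $i$ to $r+1+\tau(i)$ for $1\le i\le r$. The result is a $3$-complex in the sense of section \ref{man}, namely a graph of degree at most three, and its fundamental group is $F_r$. The permutation is recovered from the graph once the path is specified, and there are at most $(2r+1)3^{2r}$ ways to do that. Hence
\[
k^3_{F_r}(2r+1)\ge\frac{r!}{(2r+1)\,9^r}.
\]
Apply Theorem \ref{main} to the presentation with no relators. Taking $r$ and $m$ to be suitable constant multiples of $n$ gives the following.

\begin{thm}\label{factorial}
There is a constant $c>0$ such that for every large $n$ some topological manifold
\[
\#r(S^1\times S^3)\,\#\,a\,\CP\,\#\,b\,\CPb
\]
has at least $n^{cn}$ smooth structures of complexity at most $n$. They may be chosen to be symplectic, to have blackboard complexity at most $n$, and to have triangulations with at most $n$ simplices.
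\end{thm}

For the last two measures this is optimal apart from the value of $c$. There are only $n^{O(n)}$ ways to glue $n$ simplices, and only $n^{O(n)}$ blackboard-framed diagrams of weight $n$.

To see that Theorem \ref{main} is sharp for each group separately, we pass back from manifolds to complexes. Consider a connected $2$-dimensional cell complex with $O(n)$ edges. Suppose that its $2$-cells are attached along closed edge paths, and that there is a bounded number of edges and of corners at each vertex. Divide each edge in three, and draw a new polygon inside each $2$-cell parallel to its boundary. Triangulate both the new polygon and the annulus around it by zigzags. This gives a $D$-complex with $O(n)$ vertices, for a bounded $D$. The original cell complex, with a bounded label on each vertex, edge and corner, can be recovered from it by making one of $2^{O(n)}$ choices.

Apply this to the dual $2$-skeleton of a triangulated closed manifold of dimension $h$ with $n$ top simplices. It has the fundamental group of the manifold, and its degrees are bounded in terms of $h$. Labels that record how adjacent simplices are glued determine the triangulation.

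Next apply it to a blackboard-framed Kirby diagram of weight $n$. Add $O(n)$ arcs so that the strands, the boundaries of the disks and the arcs form the $1$-skeleton of a cell structure on $S^2$ of bounded degree. For each pair of disks, join the matched endpoints of strands by new edges, using one auxiliary matched pair if there are no endpoints. Fill in the tube between consecutive new edges with $2$-cells. Finally attach a $2$-cell along each component of the link. Since $S^2$ is simply connected, each tube contributes one generator, and the resulting complex has the fundamental group of the $4$-manifold. Labels that record the role of each cell, and the over-strand at each crossing, determine the diagram and hence the manifold.

Write $u\preceq u'$ if $u(n)\le C^n u'(Cn)$ for some constant $C$ and all $n$. Write $u\approx u'$ if $u\preceq u'$ and $u'\preceq u$. For a group $G$ consider the following counts.
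\begin{itemize}
\item $s_G(n)$ is the number of closed orientable smooth $4$-manifolds with group $G$ and blackboard complexity at most $n$.
\item $e_G(n)$ is the largest number of these that are symplectic and all homeomorphic to one another.
\item $t_{h,G}(n)$ is the number of isomorphism classes of combinatorial triangulations of closed connected $h$-manifolds with group $G$ and at most $n$ top simplices.
\end{itemize}
We have just shown that $s_G\preceq k_G^{D}$ for every $D$ above an absolute constant, and that $t_{h,G}\preceq k_G^{D}$ for every $D$ above a constant depending on $h$. If $k_G^D(n)>0$, then $G$ has a presentation with $O(n)$ relators, read from one of the complexes. So Theorem \ref{main} gives $k_G^D\preceq e_G\le s_G$ and $k_G^D\preceq t_{4,G}$ for every $D$. Combining these inequalities proves the following.

\begin{thm}\label{same}
There is an absolute constant $D_0$ such that for every finitely presented group $G$, every $D\ge D_0$ and every $h\ge2$,
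\[
s_G\approx e_G\approx t_{4,G}\approx k_G^{D}
\qquad\text{and}\qquad t_{h,G}\preceq e_G .
\]
The implied constants depend on $D$ and $h$ but not on $G$.
\end{thm}

For the trivial group, the manifold in Theorem \ref{main} is $(4m-1)\CP\#20m\CPb$. The relation $\approx$ preserves exponential upper bounds, and it preserves lower bounds of the form $n^{cn}$. This gives our last statement.

\begin{thm}\label{sc}
The following are equivalent.
\begin{enumerate}
\item There are at most exponentially many simply-connected closed smooth $4$-manifolds of blackboard complexity at most $n$.
\item There are at most exponentially many symplectic manifolds among them that are homeomorphic to some $(4m-1)\CP\#20m\CPb$.
\item For every $D$, there are at most exponentially many simply-connected $D$-complexes with at most $n$ vertices.
\item In every dimension, there are at most exponentially many triangulations of simply-connected closed manifolds with at most $n$ top simplices.
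\end{enumerate}
An exponential upper bound for Martelli's complexity would imply all four statements. The count in (1) is at least $n^{cn}$, for some $c>0$ and all large $n$, if and only if the same is true of the count in (3) for some $D$.
\end{thm}

This should be compared with Martelli's result that the same manifolds fall into only quadratically many homeomorphism types \cite{Mar}. Trees alone show that the counts in Theorem \ref{sc} are at least exponential. To go further, say to the rate $n^{cn}$ suggested in \cite{Au}, one must find superexponentially many simply-connected complexes of bounded degree, or else take advantage of the framings that Martelli's weight ignores. Superexponentially many triangulations of a sphere, in any one dimension, would be enough.

Two other questions remain. We have not shown that Martelli's complexity and blackboard complexity give the same growth type. Also, the topological manifold in Theorem \ref{main} grows with $n$, and it would be interesting to know whether a fixed manifold such as $K3$ can play the same role.

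\end{document}
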